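\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\bA{\bar A}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\def\np{\nabla^\perp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Inviscid limit with sub-Alfv\'enic walls]{On the inviscid limit for the planar MHD equations with no-slip walls and multiple sub-Alfv\'enic regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit of vanishing viscosity $\nu$ and resistivity for the two-dimensional incompressible MHD equations in a smooth bounded domain with no-slip, perfectly conducting walls. The limit may be any smooth, time-dependent ideal flow whose slip along the wall is sub-Alfv\'enic. We prove that if the magnetic field stays bounded near the wall, then finite energy solutions converge in the energy norm, at Prandtl's optimal rate $\nu^{1/4}$, for as long as the ideal flow remains smooth and sub-Alfv\'enic there. Nothing is assumed about the velocity, about derivatives of the solutions, or about the boundary layer equations. For an arbitrary ideal flow, and under the same bound, Kato's criterion needs to be checked only near the part of the wall which is not sub-Alfv\'enic.
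\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the inviscid limit for two systems with a no-slip wall: the Navier--Stokes equations, and the equations of magnetohydrodynamics (MHD), which contain them. Apart from flows with a symmetry or other special structure, convergence has been obtained in two ways:
\begin{itemize}
\item by justifying the Prandtl expansion, which requires very regular data and ends no later than the smooth solution of the boundary layer equations, or
\item by assuming that the viscous solutions have no small-scale structure of a certain kind at the wall, as in Kato's criterion.
\end{itemize}
We show that, in the presence of a tangential magnetic field, the second assumption may be replaced by a bound on the size of the field.

\subsection{The Navier--Stokes equations}

Prandtl's theory predicts that a viscous flow differs from the Euler flow in a layer of thickness $\sqrt\nu$. The error in $L^2$ should then be of order $\nu^{1/4}$, and the dissipated energy of order $\nu^{1/2}$. Kukavica, Masmoudi, Vicol, and Wong~\cite{KMVW} single out two problems raised by this theory: the well-posedness of the Prandtl equations, and the validity of the asymptotics. They solve the first one when the wall is covered by regions in which a structural condition (monotonicity) holds and regions in which a smoothness condition (analyticity) holds. Here we take up the second problem at the level of the energy norm, with a similar division of the wall.

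\subsection*{Summary of previous results}
The Prandtl equations are now known to be well-posed in the Gevrey class $2$ without structural assumptions~\cite{DGV}, while they are linearly ill-posed in Sobolev spaces~\cite{GVD}. The expansion is valid for a short time if the data are analytic, at least near the wall~\cite{SC,Maekawa,KVW}, or are Gevrey perturbations of a concave layer~\cite{GMM}. It is unstable in Sobolev spaces~\cite{Grenier,GN}.

Kato~\cite{Kato} proved that convergence in $L^\infty_tL^2_x$ is equivalent to the vanishing of the dissipation in a strip of width $\nu$ along the wall. Variants of this criterion are given in~\cite{TW,Kelliher,CKV}. For bounded velocities it suffices to assume a form of equicontinuity at the wall~\cite{CEIV}. Without such hypotheses, the squared error is only known to be bounded, in the limit, in terms of the cube of the slip velocity~\cite{VY}. Whether it tends to zero is open, also in the plane; see~\cite{CB} for recent numerical evidence.

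\subsection{The MHD equations}

Let $\Omega\subset\RR^2$ be a smooth bounded domain, not necessarily simply connected. The velocity $u$ and the magnetic field $b$ obey
\begin{align}
&\dt u+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u, \label{eq:u}\\
&\dt b+u\cdot\nabla b-b\cdot\nabla u=\eta\Delta b, \label{eq:b}\\
&\dv u=\dv b=0, \label{eq:div}
\end{align}
with the no-slip and the perfectly conducting boundary conditions
\begin{align}
u=0,\qquad b\cdot n=0,\qquad \curl b=0\qquad\mbox{on }\partial\Omega. \label{eq:bc}
\end{align}
We take $\eta=\mu\nu$ with a fixed $\mu>0$. By a \emph{finite energy solution} we mean a solution in $C([0,T];L^2(\Omega))$ which is smooth on $(0,T]\times\overline\Omega$. This is the class furnished by the two-dimensional theory for $L^2$ data (cf.~\cite{DL,ST}).

By an \emph{ideal flow} we mean a solution $(U,B)\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{eq:u}--\eqref{eq:div} with $\nu=\eta=0$ and $U\cdot n=B\cdot n=0$ on $\partial\Omega$. In general $U\ne0$ on the wall, so that the boundary layer has amplitude of order one. We call a point of the wall \emph{sub-Alfv\'enic} if
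\begin{align}
|U|<\kappa_*|B|,\qquad \kappa_*=\frac{2\sqrt{\nu\eta}}{\nu+\eta}=\frac{2\sqrt\mu}{1+\mu}. \label{eq:sub}
\end{align}
For $\nu=\eta$ this says that the slip is slower than the Alfv\'en speed $|B|$.

\subsection*{Summary of previous results}
The MHD boundary layer equations are derived in~\cite{GVP,LXY1}. Liu, Xie, and Yang~\cite{LXY1} found that a non-vanishing tangential field can take the place of monotonicity. It yields well-posedness in Sobolev spaces, through a cancellation akin to that of~\cite{MW}. In~\cite{LXY2} they justified the Prandtl expansion in $L^\infty$ over a flat wall. Their theorem does not require \eqref{eq:sub}, and it holds for a short time and for compatible data of high Sobolev regularity.

\subsection*{Main results}
Assume that the whole wall is sub-Alfv\'enic on $[0,T]$, and let $\Omega_\rho$ be a collar of the wall of arbitrarily small fixed width $\rho$. We prove in Theorem~\ref{thm:main} that every finite energy solution obeys
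\begin{align*}
&\sup_{[0,T]}\|(u-U,b-B)\|_{L^2}^2+\nu\int_0^T\|(\nabla u,\nabla b)\|_{L^2}^2\,dt\\
&\qquad\le C\Bigl(\|(u-U,b-B)|_{t=0}\|_{L^2}^2+\sqrt\nu\Bigr)\exp\Bigl(C\int_0^T\|b\|_{L^\infty(\Omega_\rho)}^2\,dt\Bigr).
\end{align*}
The time $T$ is arbitrary, and the ideal flow need not be steady, stable, or small. Thus the inviscid limit can fail only through an unbounded amplification of the magnetic field near the wall. When there is none, both of Prandtl's scaling laws hold, with matching upper and lower bounds (cf.~Corollary~\ref{cor:rate}). In Theorem~\ref{thm:multi} we allow any number of sub-Alfv\'enic regions, with either orientation of the field, and we show that Kato's condition is needed only near their complement.

We stress the limitations. The convergence statements are conditional, since we do not prove the uniform bound on $b$. This bound is predicted by boundary layer theory, and it holds whenever the expansion is valid in $L^\infty$, as in~\cite{LXY2}. We do not claim that the threshold $\kappa_*$ is sharp. For $b=B=0$, Theorem~\ref{thm:multi} reduces to Kato's theorem, and the problem for the Navier--Stokes equations remains open.

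The difficulty is the following. In order to test the equation with $u-U$, one must correct this field at the wall. A corrector of thickness $\delta$ which is prescribed in advance produces a viscous error $\nu/\delta$ and a convective term of size $\delta^{-1}\int|u_\tau u_n|$, where the integral is over the layer. The former requires $\delta\gg\nu$, whereas the dissipation absorbs the latter only if $\delta\lesssim\nu$. A bound on the amplitude of the solution does not resolve this conflict.

Our main idea is to let the corrector depend on the solution. We measure the distance to the wall by the flux function $A$ of the \emph{viscous} field, $b=\np A$. It obeys
\begin{align*}
(\dt+u\cdot\nabla)A=\eta\Delta A,\qquad b\cdot\nabla A=0,
\end{align*}
so that a cutoff in $A$ commutes with both nonlinear terms, up to a resistive error. We may therefore take $\delta=\sqrt\nu$, and the singular convective term never appears. In exchange, the relative energy acquires a multiple of the relative cross helicity $\int(u-U)\cdot(b-B)$. Condition \eqref{eq:sub} keeps the resulting functional and its dissipation coercive.

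The relative energy method with a corrector is due to Kato~\cite{Kato}. The integrals $\int f(A)\curl u$ are classical invariants of planar ideal MHD, used in the stability theory of steady states~\cite{HMRW}. The use of the flux function to cancel a singular term at the wall goes back to~\cite{LXY1,LXY2}, where it is applied to perturbations of a given smooth layer.

\section{The main result for sub-Alfv\'enic walls}\label{sec:main}

\subsection{Statement of the result}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and integrals are over $\Omega$ unless otherwise indicated. We set $v^\perp=(-v_2,v_1)$, $\np=(-\partial_2,\partial_1)$, and $\curl v=\partial_1v_2-\partial_2v_1$. Then $\curl\np f=\Delta f$, and
\begin{align}
\int\np f\cdot v=-\int f\curl v\qquad\mbox{if $f=0$ or $v=0$ on $\partial\Omega$.}\label{eq:ibp}
\end{align}
Let $d(x)$ be the distance to $\partial\Omega$, let $\pi(x)$ be the nearest boundary point, and let $\Omega_\rho=\{x\in\Omega:d(x)<\rho\}$.

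We assume that there is a function $\kappa\in C^\infty([0,T]\times\partial\Omega)$ such that
\begin{align}
U=\kappa B\quad\mbox{on }[0,T]\times\partial\Omega,\qquad \max|\kappa|<\kappa_*. \label{eq:kappa}
\end{align}
Since $U$ and $B$ are both tangent to the wall, this holds if every point is sub-Alfv\'enic. The formulation \eqref{eq:kappa} also permits common zeros of $U$ and $B$. In the theorem we allow the field to exceed a given level $\Lambda$, provided that the excess has little energy.

\begin{theorem}\label{thm:main}
Let $(U,B)$ be an ideal flow on $[0,T]$ which obeys \eqref{eq:kappa}, and let $\rho>0$. There exist $\eps_0,C>0$, depending only on $\Omega,T,\mu,\rho,U,B$, and $\kappa$, with the following property. Let $0<\nu\le1$, let $(u,b)$ be a finite energy solution of \eqref{eq:u}--\eqref{eq:bc}, and let $0\le\Lambda\in L^2(0,T)$ be such that
\begin{align}
\int_{\Omega_\rho}\bigl(|b(t,x)|-\Lambda(t)\bigr)_+^2\,dx\le\eps_0\nu\qquad\mbox{for a.e. }t\in(0,T). \label{eq:Lambda}
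\end{align}
Then
\begin{align}
&\sup_{[0,T]}\bigl(\|u-U\|^2+\|b-B\|^2\bigr)+\nu\int_0^T\bigl(\|\nabla u\|^2+\|\nabla b\|^2\bigr)dt\notag\\
&\qquad\le C\bigl(\|u(0)-U(0)\|^2+\|b(0)-B(0)\|^2+\sqrt\nu\bigr)\exp\Bigl(C\int_0^T\Lambda^2dt\Bigr). \label{eq:main}
\end{align}
In particular, \eqref{eq:main} holds with $\Lambda(t)=\|b(t)\|_{L^\infty(\Omega_\rho)}$.
\end{theorem}

For a family $(u^\nu,b^\nu)$ of finite energy solutions we denote
\begin{align*}
e_\nu=\|u^\nu(0)-U(0)\|+\|b^\nu(0)-B(0)\|,\qquad M_\nu=\int_0^T\|b^\nu\|_{L^\infty(\Omega_\rho)}^2dt.
\end{align*}

\begin{corollary}\label{cor:rate}
Assume \eqref{eq:kappa}, and let $\nu\to0$.
\begin{itemize}
\item[(i)] If $e_\nu\to0$ and $M_\nu=O(1)$, then $(u^\nu,b^\nu)\to(U,B)$ in $C([0,T];L^2)$.
\item[(ii)] If $e_\nu=O(\nu^{1/4})$ and $M_\nu=o(\log(1/\nu))$, then the error in $C([0,T];L^2)$ is at most $\nu^{1/4-o(1)}$.
\item[(iii)] If $e_\nu=O(\nu^{1/4})$, $M_\nu=O(1)$, and $U$ does not vanish identically on $[0,T]\times\partial\Omega$, then for small $\nu$
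\begin{align*}
c\nu^{1/4}\le\sup_{[0,T]}\|u^\nu-U\|\le C\nu^{1/4},\qquad
c\nu^{1/2}\le\nu\int_0^T\|\nabla u^\nu\|^2dt\le C\nu^{1/2},
\end{align*}
with $c,C>0$ independent of $\nu$.
\end{itemize}
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has four steps:
\begin{itemize}
\item Subsection~\ref{sec:identity} gives a relative energy identity with an arbitrary corrector.
\item In Subsection~\ref{sec:corrector} we build the corrector from the flux function and prove coercivity.
\item In Subsection~\ref{sec:errors} we estimate the terms which the corrector produces.
\item Subsection~\ref{sec:conclusion} contains the Gr\"onwall argument and the lower bounds.
\end{itemize}
Throughout, $C$ is independent of $\nu$, $\Lambda$, $\eps_0\in(0,1]$, and the solution. All computations take place at positive times, where the solution is smooth.

\subsubsection{The relative energy identity}\label{sec:identity}

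Let $D_t=\dt+u\cdot\nabla$, and set
\begin{align*}
w=u-U,\quad h=b-B,\quad \omega=\curl w,\quad j=\curl h,\quad Z=\curl U,\quad J=\curl B.
\end{align*}
The relative energy and the relative dissipation are
\begin{align*}
E=\frac12\bigl(\|w\|^2+\|h\|^2\bigr),\qquad D=\nu\|\omega\|^2+\eta\|j\|^2.
\end{align*}
We have $\|\nabla u\|=\|\omega+Z\|$, because $u=0$ on $\partial\Omega$. We also have the div-curl estimate $\|h\|_{H^1}\le C(\|j\|+\|h\|)$, because $h\cdot n=0$. Hence
\begin{align}
\nu\bigl(\|u\|_{H^1}^2+\|b\|_{H^1}^2+\|w\|_{H^1}^2+\|h\|_{H^1}^2\bigr)\le C(D+\nu E+\nu). \label{eq:H1}
\end{align}
For a smooth function $\phi$ we define the expression, linear in $\phi$,
\begin{align}
R[\phi]=\int\phi\,(h\cdot\nabla J-w\cdot\nabla Z)+\int\bigl(\omega D_t\phi-j\,b\cdot\nabla\phi\bigr)+\nu\int(\omega+Z)\Delta\phi. \label{eq:R}
\end{align}

\begin{lemma}\label{lem:identity}
Let $\phi\in C^\infty((0,T]\times\overline\Omega)$ obey $\phi=0$ and $\np\phi=-U$ on $\partial\Omega$. Then
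\begin{align}
\frac{d}{dt}\Bigl(E+\int\omega\phi\Bigr)+D=R[\phi]+Q,\qquad\mbox{where}\quad |Q|\le CE+C\sqrt{\nu D}. \label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
With $q$ denoting the difference of the pressures, we have
\begin{align}
D_tw-b\cdot\nabla h+\nabla q&=h\cdot\nabla B-w\cdot\nabla U+\nu\Delta u,\label{eq:w}\\
D_th-b\cdot\nabla w&=h\cdot\nabla U-w\cdot\nabla B+\eta\Delta b.\label{eq:h}
\end{align}
We multiply \eqref{eq:w} by $w$ and \eqref{eq:h} by $h$, and integrate. All the fields are divergence free and tangent to the wall. Moreover, $\Delta b=\np(j+J)$, and $j+J=0$ on $\partial\Omega$. By \eqref{eq:ibp} we obtain
\begin{align}
E'=Q_0+\nu\int\Delta u\cdot w-\eta\int(j+J)j,\qquad |Q_0|\le CE, \label{eq:E}
\end{align}
where $Q_0$ collects the four terms which contain $\nabla U$ or $\nabla B$.

The difference of the viscous and the ideal vorticity equations is
\begin{align*}
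D_t\omega=b\cdot\nabla j+h\cdot\nabla J-w\cdot\nabla Z+\nu\curl\Delta u.
\end{align*}
Since $\phi=0$ on $\partial\Omega$, it follows that
\begin{align}
\frac{d}{dt}\int\omega\phi=\int\phi\,(h\cdot\nabla J-w\cdot\nabla Z)+\int\bigl(\omega D_t\phi-j\,b\cdot\nabla\phi\bigr)-\nu\int\Delta u\cdot\np\phi. \label{eq:X}
\end{align}
Finally, $w-\np\phi$ vanishes on $\partial\Omega$ and $\Delta u=\np(\omega+Z)$, so that
\begin{align*}
\nu\int\Delta u\cdot(w-\np\phi)=-\nu\int(\omega+Z)(\omega-\Delta\phi).
\end{align*}
Adding \eqref{eq:E} and \eqref{eq:X} gives \eqref{eq:identity}, with $Q=Q_0-\nu\int Z\omega-\eta\int Jj$.
\end{proof}

\subsubsection{Construction of the corrector}\label{sec:corrector}

In this subsection and the next one, $\kappa$ is any smooth function on $[0,T]\times\partial\Omega$ with
\begin{align*}
\kappa_1:=\max|\kappa|<\kappa_*\le1.
\end{align*}
The relation $U=\kappa B$ is not used. We fix $\eps>0$ such that $\kappa_2:=\kappa_1+8\eps<1$.

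Decreasing $\rho$ only weakens \eqref{eq:Lambda}. We may thus assume that $(\pi,d)$ are smooth coordinates on $\overline{\Omega_\rho}$, with Jacobian between $1/2$ and $2$, and that $\rho\,|\nabla(\kappa\circ\pi)|\le\eps$ there. Hardy's inequality along the normal lines gives
\begin{align}
\|f/d\|_{L^2(\Omega_\rho)}\le4\|\nabla f\|_{L^2(\Omega_\rho)}\qquad\mbox{if $f=0$ on $\partial\Omega$.}\label{eq:Hardy}
\end{align}
Let $\chi\colon\RR\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[3,\infty)$, and $|\chi'|\le1$. We extend $\kappa$ to $\Omega$ as $\kappa(t,\pi(x))\,\chi(\eps\log(\rho/d(x)))$ in $\Omega_\rho$, and as zero elsewhere. The extension is smooth, is independent of $\nu$, vanishes in a neighborhood of $\{d\ge\rho\}$, and obeys
\begin{align}
|\kappa|\le\kappa_1,\qquad|\nabla\kappa|\le2\eps/d. \label{eq:ext}
\end{align}

Since $b$ is divergence free and tangent to the wall, $b=\np A$ for a function $A$ which is constant in $x$ on each component of $\partial\Omega$. Fix a component $\Gamma$, and normalize $A$ by $A=0$ on $\Gamma$. By \eqref{eq:b}, the function $D_tA-\eta\Delta A$ has zero gradient. By \eqref{eq:bc} it vanishes on $\Gamma$, and hence everywhere. In the same way $B=\np\bA$, with $\bA=0$ on $\Gamma$ and $\dt\bA+U\cdot\nabla\bA=0$.

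We use this normalization on the component of $\Omega_\rho$ adjacent to $\Gamma$, and we do so for every $\Gamma$. This defines $A$ and $\bA$ on $\Omega_\rho$, both vanishing on $\partial\Omega$, such that
\begin{align}
D_tA=\eta(j+J),\qquad b\cdot\nabla A=0,\qquad D_t\bA=w\cdot\nabla\bA,\qquad b\cdot\nabla\bA=h\cdot\nabla\bA. \label{eq:A}
\end{align}
Now let
\begin{align*}
\delta=\sqrt\nu,\qquad H(s)=\delta\arctan(s/\delta),\qquad\theta=H'(A).
\end{align*}
Then $\theta=1$ on $\partial\Omega$, and
\begin{align}
|H|\le2\delta,\qquad0<\theta\le1,\qquad|H''(A)|\le\theta/\delta. \label{eq:Hbounds}
\end{align}
The corrector is defined by
\begin{align}
\phi=\kappa\,\xi,\qquad\xi=A-H(A)-\bA, \label{eq:phi}
\end{align}
in $\Omega_\rho$, and by zero elsewhere. Note that
\begin{align}
\np\xi=h-\theta b=(1-\theta)b-B. \label{eq:gradxi}
\end{align}
In particular,
\begin{align}
\xi=\phi=0,\qquad\np\phi=-\kappa B\qquad\mbox{on }\partial\Omega. \label{eq:phibc}
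\end{align}
The unknown trace of $b$ has dropped out of \eqref{eq:phibc}.

We have no information on the shape of the layer $\{|A|\lesssim\delta\}$. The next lemma shows that none is needed.

\begin{lemma}[\bf Coercivity]\label{lem:coercive}
We have
\begin{align}
\int_{\Omega_\rho}\bigl(|\nabla\xi|^2+\theta|b|^2\bigr)&\le\|h\|^2+C\delta, \label{eq:layer}\\
\Bigl|\int\omega\phi\Bigr|&\le\kappa_2E+C\delta. \label{eq:coercive}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:gradxi} and $b\cdot h=|b|^2-b\cdot B$,
\begin{align*}
|\nabla\xi|^2=|h|^2-(2\theta-\theta^2)|b|^2+2\theta\,b\cdot B\le|h|^2-\theta|b|^2+2\nabla\bigl(H(A)\bigr)\cdot\nabla\bA.
\end{align*}
We integrate the last term by parts over $\Omega_\rho$. Since $|H|\le2\delta$ and $\bA$ is smooth, the volume and the boundary contributions are both $O(\delta)$. This proves \eqref{eq:layer}. Next, \eqref{eq:ibp}, \eqref{eq:Hardy}, and \eqref{eq:ext} yield
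\begin{align*}
\Bigl|\int\omega\phi\Bigr|=\Bigl|\int w\cdot\bigl(\kappa\np\xi+\xi\np\kappa\bigr)\Bigr|\le(\kappa_1+8\eps)\,\|w\|\,\|\nabla\xi\|_{L^2(\Omega_\rho)},
\end{align*}
and \eqref{eq:coercive} follows from \eqref{eq:layer}.
\end{proof}

\subsubsection{The terms produced by the corrector}\label{sec:errors}

Let $\gamma=1-\kappa_1/\kappa_*>0$.

\begin{lemma}\label{lem:R}
If $\eps_0$ is sufficiently small, then at every positive time at which \eqref{eq:Lambda} holds, the corrector \eqref{eq:phi} obeys
\begin{align}
R[\phi]\le\Bigl(1-\frac\gamma2\Bigr)D+C(1+\Lambda^2)(E+\delta). \label{eq:Rbound}
\end{align}
\end{lemma}

\begin{proof}
Denote
\begin{align*}
Y=\xi\nabla\kappa-\kappa\nabla\bA,\qquad q_1=\dt\kappa+U\cdot\nabla\kappa,\qquad q_2=B\cdot\nabla\kappa.
\end{align*}
From \eqref{eq:A} and \eqref{eq:phi} we compute
\begin{align}
D_t\phi&=\eta\kappa(1-\theta)(j+J)+w\cdot Y+q_1\xi,\label{eq:Dtphi}\\
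b\cdot\nabla\phi&=h\cdot Y+q_2\xi,\label{eq:bphi}\\
\Delta\phi&=\kappa(1-\theta)j+r,\label{eq:Lapphi}
\end{align}
where
\begin{align*}
r=-\kappa H''(A)|b|^2-\kappa\theta J+2\nabla\kappa\cdot\nabla\xi+\xi\Delta\kappa.
\end{align*}
The cancellation described in the introduction is that $Y$ involves $H(A)$ but not $H'(A)$. Therefore $\nabla Y$ contains no negative power of $\delta$. Inserting \eqref{eq:Dtphi}--\eqref{eq:Lapphi} in \eqref{eq:R}, we get
\begin{align*}
R[\phi]&=\int\phi\,(h\cdot\nabla J-w\cdot\nabla Z)+\int\xi\,(q_1\omega-q_2j)+\int(\omega w-jh)\cdot Y\\
&\qquad+(\nu+\eta)\int\kappa(1-\theta)\,\omega j+\int\Bigl(\kappa(1-\theta)(\eta J\omega+\nu Zj)+\nu(\omega+Z)r\Bigr)\\
&=I_1+I_2+I_3+I_4+I_5.
\end{align*}

By \eqref{eq:Hardy} and \eqref{eq:layer} we have $\|\xi\|_{H^1(\Omega_\rho)}^2\le C(E+\delta)$. The functions $q_1\xi$ and $q_2\xi$ vanish on $\partial\Omega$ and near $\{d\ge\rho\}$, so that $I_2=\int h\cdot\np(q_2\xi)-\int w\cdot\np(q_1\xi)$. Hence
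\begin{align}
|I_1|+|I_2|\le C(E+\delta). \label{eq:I12}
\end{align}

For $I_3$ we use the identity $v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)v^\perp$. If $v$ is divergence free, and both $v$ and $Y^\perp$ are tangent to the wall, it gives
\begin{align}
\int(\curl v)\,v\cdot Y=\int\Bigl(\frac12|v|^2\dv Y^\perp-(v\cdot\nabla Y^\perp)\cdot v\Bigr). \label{eq:Lamb}
\end{align}
On $\partial\Omega$ we have $Y^\perp=-\kappa B$, so \eqref{eq:Lamb} applies to $v=w$ and to $v=h$.

It remains to bound $\nabla Y$. On $\Omega_\rho$ let $\beta=(|b|-\Lambda)_+$, and let $\beta^*(x)$ be the integral of $\beta$ over the normal segment of $\Omega_\rho$ through $x$. By \eqref{eq:Lambda}, both functions have norm at most $C\sqrt\nu$ in $L^2(\Omega_\rho)$. By \eqref{eq:gradxi} we have $|\nabla\xi|\le C+\Lambda+\beta$. Integrating from the wall, we find $|\xi|\le C(1+\Lambda)+\beta^*$. Thus
\begin{align*}
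|\nabla Y|\le C(1+\Lambda+\beta+\beta^*)\quad\mbox{in }\Omega_\rho,
\end{align*}
and $Y=0$ elsewhere. Using Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ and \eqref{eq:H1}, we obtain
\begin{align}
|I_3|&\le C(1+\Lambda)E+C\sqrt\nu\,\bigl(\|w\|_{L^4}^2+\|h\|_{L^4}^2\bigr)\notag\\
&\le C(1+\Lambda)E+CE^{1/2}(D+\nu E+\nu)^{1/2}\le\frac\gamma8D+C(1+\Lambda)(E+\delta). \label{eq:I3}
\end{align}

The term $I_4$ is the dissipation of cross helicity. Since $(\nu+\eta)|\omega j|\le\kappa_*^{-1}(\nu\omega^2+\eta j^2)$, we have
\begin{align}
|I_4|\le\frac{\kappa_1}{\kappa_*}D=(1-\gamma)D. \label{eq:I4}
\end{align}

Lastly, Young's inequality gives
\begin{align}
|I_5|\le\frac\gamma8D+C\nu+C\nu\|r\|^2. \label{eq:I5}
\end{align}
Only the first term of $r$ is singular in $\delta$. Where $|b|>2\Lambda$ we have $|b|\le2\beta$. Hence, by \eqref{eq:Hbounds} and $\nu=\delta^2$,
\begin{align*}
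\nu\int_{\Omega_\rho}|H''(A)|^2|b|^4\le\int_{\Omega_\rho}\theta^2|b|^4\le4\Lambda^2\int_{\Omega_\rho}\theta|b|^2+16\int_{\Omega_\rho}\beta^4.
\end{align*}
The first integral on the right side is bounded by \eqref{eq:layer}. For the second one we use Ladyzhenskaya's inequality in $\Omega_\rho$, the bounds $\beta\le|b|$ and $|\nabla\beta|\le|\nabla b|$, and then \eqref{eq:Lambda} and \eqref{eq:H1}:
\begin{align*}
\int_{\Omega_\rho}\beta^4\le C\eps_0\nu\|b\|_{H^1}^2\le C\eps_0(D+\nu E+\nu).
\end{align*}
The other three terms of $r$ have squared norm at most $C(1+E)$. Altogether,
\begin{align}
\nu\|r\|^2\le C(1+\Lambda^2)(E+\delta)+C\eps_0D. \label{eq:r}
\end{align}
We now fix $\eps_0$ so small that the last term in \eqref{eq:r} contributes at most $\gamma D/4$ to \eqref{eq:I5}. Summing \eqref{eq:I12}, \eqref{eq:I3}, \eqref{eq:I4}, and \eqref{eq:I5}, we arrive at \eqref{eq:Rbound}.
\end{proof}

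\subsubsection{Conclusion, and optimality of the rate}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:kappa} and \eqref{eq:phibc}, Lemma~\ref{lem:identity} applies to the corrector \eqref{eq:phi}. Let
\begin{align*}
G=E+\int\omega\phi+C_0\delta.
\end{align*}
By \eqref{eq:coercive}, we may choose $C_0$ so that
\begin{align}
(1-\kappa_2)E+\delta\le G\le2E+C\delta. \label{eq:G}
\end{align}
Since $|Q|\le\gamma D/4+C(E+\nu)$, Lemmas~\ref{lem:identity} and~\ref{lem:R} give
\begin{align*}
G'+\frac\gamma4D\le C(1+\Lambda^2)G\qquad\mbox{for a.e. }t\in(0,T).
\end{align*}
We apply Gr\"onwall's inequality on $[t_0,T]$, use \eqref{eq:G}, and let $t_0\to0$. As $E$ is continuous on $[0,T]$, we obtain
\begin{align*}
\sup_{[0,T]}E+\int_0^TD\,dt\le C\bigl(E(0)+\sqrt\nu\bigr)\exp\Bigl(C\int_0^T\Lambda^2dt\Bigr).
\end{align*}
Together with \eqref{eq:H1}, this is \eqref{eq:main}.
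\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
All the upper bounds follow from \eqref{eq:main}. For the lower bounds in (iii), note that $w=-U$ on $\partial\Omega$. The trace inequality $\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|\,\|w\|_{H^1}$ therefore gives
\begin{align*}
0<\int_0^T\!\!\int_{\partial\Omega}|U|^2\le C\sup_{[0,T]}\|u^\nu-U\|\,\Bigl(1+\int_0^T\|\nabla u^\nu\|^2dt\Bigr)^{1/2}.
\end{align*}
The left side is independent of $\nu$. The two factors on the right side are $O(\nu^{1/4})$ and $O(\nu^{-1/4})$ respectively, so each of them has exactly this order.
\end{proof}

\section{The main result for multiple sub-Alfv\'enic regions}\label{sec:multi}

For a general ideal flow the tangential field changes sign along the wall, and \eqref{eq:sub} holds on a number of time-dependent arcs. Their complement is the compact set
\begin{align*}
S=\bigl\{(t,x)\in[0,T]\times\partial\Omega:\ |U(t,x)|\ge\kappa_*|B(t,x)|\bigr\}.
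\end{align*}
Let $V$ be any relatively open subset of $[0,T]\times\partial\Omega$ which contains $S$. For small $\nu$, the part of Kato's strip which lies over $V$ is
\begin{align*}
K_\nu(t)=\bigl\{x\in\Omega:\ d(x)<\nu,\ (t,\pi(x))\in V\bigr\}.
\end{align*}

\begin{theorem}\label{thm:multi}
Let $(U,B)$ be any ideal flow on $[0,T]$. Let $(u^\nu,b^\nu)$ be finite energy solutions of \eqref{eq:u}--\eqref{eq:bc} with $e_\nu\to0$ and with $M_\nu=O(1)$ for some $\rho>0$. Then $(u^\nu,b^\nu)\to(U,B)$ in $C([0,T];L^2)$ if and only if
\begin{align}
\lim_{\nu\to0}\ \nu\int_0^T\!\!\int_{K_\nu(t)}\bigl(|\nabla u^\nu|^2+|\nabla b^\nu|^2\bigr)dx\,dt=0. \label{eq:Kato}
\end{align}
\end{theorem}

The proof glues the corrector \eqref{eq:phi} to that of Kato. This is possible because $R$ is linear in the corrector, and because $\kappa$ was allowed to vary along the wall.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
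We omit the superscript $\nu$. The energy equality reads
\begin{align*}
\frac12\|(u,b)(t)\|^2+\int_0^t\bigl(\nu\|\nabla u\|^2+\eta\|\curl b\|^2\bigr)ds=\frac12\|(u,b)(0)\|^2.
\end{align*}
In particular $\|u\|+\|b\|$ is bounded uniformly in $t$ and $\nu$. In this proof, constants may depend on this bound and on $\sup_\nu M_\nu$.

Assume first that the solutions converge. The ideal flow conserves energy, and so the total dissipation tends to zero. Since $\|\nabla b\|\le C(\|\curl b\|+\|b\|)$, condition \eqref{eq:Kato} follows.

Conversely, assume \eqref{eq:Kato}. The complement of $V$ is compact and disjoint from $S$. Choose a smooth function $\sigma\colon[0,T]\times\partial\Omega\to[0,1]$ which equals $1$ near this complement and $0$ near $S$, and set
\begin{align*}
\kappa=\sigma\,\frac{U\cdot B}{|B|^2},\qquad g=(1-\sigma)\,U\cdot\np d\qquad\mbox{on }[0,T]\times\partial\Omega.
\end{align*}
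Inequality \eqref{eq:sub} holds on the compact support of $\sigma$. Hence $\kappa$ is smooth, $\max|\kappa|<\kappa_*$, and $\kappa B=\sigma U$. The function $g$ has compact support in $V$.

Let $\phi$ be the corrector \eqref{eq:phi} associated with $\kappa$. With $\zeta\in C_c^\infty([0,1))$ such that $\zeta(0)=1$, let
\begin{align*}
\psi(t,x)=g(t,\pi(x))\,d(x)\,\zeta\bigl(d(x)/\nu\bigr).
\end{align*}
On the wall, $\np d$ is a unit tangent vector, so that $\psi=0$ and $\np\psi=(1-\sigma)U$. By \eqref{eq:phibc}, Lemma~\ref{lem:identity} applies to $\phi-\psi$.

The function $\psi$ and its derivatives vanish outside $K=K_\nu(t)$, whose area is at most $C\nu$. On $K$ we have
\begin{align}
|\psi|+|\dt\psi|\le C\nu,\qquad|\Delta\psi|\le\frac C\nu,\qquad|v\cdot\nabla\psi|\le C|v\cdot\nabla d|+C\nu|v| \label{eq:psi}
\end{align}
for every vector $v$. Denote
\begin{align*}
N(t)=\nu\int_K\bigl(|\nabla u|^2+|\nabla b|^2\bigr).
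\end{align*}
The functions $u\cdot\nabla d$ and $b\cdot\nabla d$ vanish on the wall, and $\nabla d$ is constant on each normal line. Poincar\'e's inequality on these lines and \eqref{eq:psi} give
\begin{align*}
\|D_t\psi\|+\|b\cdot\nabla\psi\|\le C\nu\bigl(1+\sqrt{N/\nu}\bigr).
\end{align*}
We also have $\|\omega\|_{L^2(K)}+\|j\|_{L^2(K)}\le C(1+\sqrt{N/\nu})$ and $\|\omega+Z\|_{L^2(K)}\le C\sqrt{N/\nu}$, while $\|\Delta\psi\|\le C\nu^{-1/2}$. Inserting these bounds in \eqref{eq:R}, we obtain
\begin{align}
|R[\psi]|\le C\bigl(\nu+N+\sqrt N\bigr). \label{eq:Rpsi}
\end{align}
Moreover, $|\int\omega\psi|=|\int w\cdot\np\psi|\le C\sqrt\nu\,\|w\|$. By \eqref{eq:coercive}, for a sufficiently large $C_0$ the functional
\begin{align*}
\widetilde G=E+\int\omega\,(\phi-\psi)+C_0\delta
\end{align*}
is therefore bounded above and below by positive multiples of $E+\delta$.

Lemma~\ref{lem:identity}, Lemma~\ref{lem:R} with $\Lambda=\|b\|_{L^\infty(\Omega_\rho)}$, and \eqref{eq:Rpsi} now yield
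\begin{align*}
\widetilde G'\le C(1+\Lambda^2)\widetilde G+C\bigl(N+\sqrt N\bigr).
\end{align*}
As in Subsection~\ref{sec:conclusion}, Gr\"onwall's inequality gives
\begin{align*}
\sup_{[0,T]}E\le C\Bigl(e_\nu^2+\sqrt\nu+\int_0^TN\,dt+\Bigl(\int_0^TN\,dt\Bigr)^{1/2}\Bigr).
\end{align*}
By \eqref{eq:Kato}, the right side tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} C.~S.~Campolina and J.~Bec, \emph{Boundary-layer detachment and infinite-Reynolds limit of two-dimensional wall-bounded flows}, arXiv:2611.15239.

\bibitem{CEIV} P.~Constantin, T.~Elgindi, M.~Ignatova, and V.~Vicol, \emph{Remarks on the inviscid limit for the Navier--Stokes equations for uniformly bounded velocity fields}, SIAM J. Math. Anal. \textbf{49} (2017).

\bibitem{CKV} P.~Constantin, I.~Kukavica, and V.~Vicol, \emph{On the inviscid limit of the Navier--Stokes equations}, Proc. Amer. Math. Soc. \textbf{143} (2015).

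\bibitem{DGV} H.~Dietert and D.~G\'erard-Varet, \emph{Well-posedness of the Prandtl equations without any structural assumption}, Ann. PDE \textbf{5} (2019).

\bibitem{DL} G.~Duvaut and J.-L.~Lions, \emph{In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique}, Arch. Rational Mech. Anal. \textbf{46} (1972).

\bibitem{GVD} D.~G\'erard-Varet and E.~Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{GMM} D.~G\'erard-Varet, Y.~Maekawa, and N.~Masmoudi, \emph{Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows}, Duke Math. J. \textbf{167} (2018).

\bibitem{GVP} D.~G\'erard-Varet and M.~Prestipino, \emph{Formal derivation and stability analysis of boundary layer models in MHD}, Z. Angew. Math. Phys. \textbf{68} (2017).

\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

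\bibitem{GN} E.~Grenier and T.~T.~Nguyen, \emph{$L^\infty$ instability of Prandtl layers}, Ann. PDE \textbf{5} (2019).

\bibitem{HMRW} D.~D.~Holm, J.~E.~Marsden, T.~Ratiu, and A.~Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. \textbf{123} (1985).

\bibitem{Kato} T.~Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984.

\bibitem{Kelliher} J.~P.~Kelliher, \emph{On Kato's conditions for vanishing viscosity}, Indiana Univ. Math. J. \textbf{56} (2007).

\bibitem{KMVW} I.~Kukavica, N.~Masmoudi, V.~Vicol, and T.~K.~Wong, \emph{On the local well-posedness of the Prandtl and hydrostatic Euler equations with multiple monotonicity regions}, SIAM J. Math. Anal. \textbf{46} (2014).

\bibitem{KVW} I.~Kukavica, V.~Vicol, and F.~Wang, \emph{The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary}, Arch. Ration. Mech. Anal. \textbf{237} (2020).

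\bibitem{LXY1} C.-J.~Liu, F.~Xie, and T.~Yang, \emph{MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{LXY2} C.-J.~Liu, F.~Xie, and T.~Yang, \emph{Justification of Prandtl ansatz for MHD boundary layer}, SIAM J. Math. Anal. \textbf{51} (2019).

\bibitem{Maekawa} Y.~Maekawa, \emph{On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane}, Comm. Pure Appl. Math. \textbf{67} (2014).

\bibitem{MW} N.~Masmoudi and T.~K.~Wong, \emph{Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods}, Comm. Pure Appl. Math. \textbf{68} (2015).

\bibitem{SC} M.~Sammartino and R.~E.~Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II}, Comm. Math. Phys. \textbf{192} (1998).

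\bibitem{ST} M.~Sermange and R.~Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math. \textbf{36} (1983).

\bibitem{TW} R.~Temam and X.~Wang, \emph{On the behavior of the solutions of the Navier--Stokes equations at vanishing viscosity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997).

\bibitem{VY} A.~F.~Vasseur and J.~Yang, \emph{Boundary vorticity estimates for Navier--Stokes and application to the inviscid limit}, SIAM J. Math. Anal. \textbf{55} (2023).

\end{thebibliography}

\end{document}
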